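\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\frc}{\mathfrak{C}}
\newcommand{\fri}{\mathfrak{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof for affine realizations]{A short proof of the characterization of affine realizations with affine state processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tappe's characterization of the stochastic partial differential equations that possess an affine realization with affine and admissible state processes. Necessity comes from computing one orthogonal complement. Sufficiency is obtained without the theory of affine processes and without an invariance argument for the deterministic flow. One of the two Lipschitz conditions on the drift is not needed.
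\end{abstract}
\maketitle

\section{Introduction}

Our aim is a short proof of the main theorem of Tappe \cite[Thm.~3.6]{T16}. It concerns stochastic partial differential equations (SPDEs)
\begin{align}\label{SPDE}
dr_t = (A r_t + \alpha(r_t))\,dt + \sigma(r_t)\,dW_t, \qquad r_0 = h_0
\end{align}
in a Hilbert space $H$, with an $n$-dimensional Wiener process $W$. An affine realization expresses a solution, for each $h_0$ from a given set $\fri$ and for small times, as
\begin{align*}
r_t = \psi(t) + X_t.
\end{align*}
Here $\psi$ is deterministic, and the state process $X$ lives in a copy $K = \frc \oplus U \subset H$ of $\bbr_+^m \times \bbr^{d-m}$. The state process is \emph{affine} if its drift and squared volatility are affine in the state. It is \emph{admissible} if, on the boundary of $K$, its drift points inward and its volatility is tangential.

Let us outline the theorem, leaving the exact definitions to Sections~\ref{sec-fol} and \ref{sec-main}. Let $V$ be the span of $K$. Suppose that $\fri = \partial\fri + K$, where the closed span $G$ of $\partial\fri$ is a complement of $V$. Write $\Pi_V$ for the projection onto $V$ along $G$, and $\beta = A + \alpha$. Under two regularity assumptions, a realization with affine and admissible state processes exists precisely when
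\begin{align}\label{c0}
\fri \subset \cald(A), \qquad \sigma(\overline{\fri}) \subset V^n,
\end{align}
and every $g \in \partial\fri$ satisfies
\begin{align}
\label{c1} &\beta(g+v) - \beta(g) \in V \text{ for all } v \in K,
\\ \label{c2} &v \mapsto \Pi_V \beta(g+v) \text{ is affine and inward pointing on } K,
\\ \label{c3} &v \mapsto \sigma(g+v) \text{ is square-affine and parallel on } K.
\end{align}

Finite dimensional realizations have been investigated mainly for interest rate models; see \cite{BS, FT, T10}, and \cite{T15} for general SPDEs. The observation that a finite dimensional invariant manifold lies in $\cald(A)$ goes back to Filipovi\'c \cite{F00}. For invariance of general closed sets under equations with continuous coefficients, see \cite{ABI, AT}. We use none of these results.

The proof in \cite{T16} rests on three ingredients, which we treat as follows.
\begin{itemize}
\item \emph{The tangential conditions.} For these, \cite{T16} refers to the argument of \cite[Lemma~2.10, Thm.~2.11]{T10}. There one constructs coordinates on $V$ from vectors in $\cald(A^*)$, derives an equation for the coordinate process, maps it back to $H$ and compares the result with \eqref{SPDE}. We test \eqref{SPDE} only against vectors orthogonal to $V$, so that the coordinate process drops out. This suffices because the graph of $A$ remains closed when $\{0\} \times V$ is added to it (Lemma~\ref{lem-graph}).

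\item \emph{Invariance of $K$ under a deterministic equation.} In \cite{T16} the curve $\psi$ is the projection onto $G$ of the solution of $\phi' = \beta(\phi)$ with $\phi(0) = h_0$, and one has to know that $\Pi_V\phi$ cannot leave $K$. We keep this construction, but start $\phi$ at an interior point of the leaf containing $h_0$. Then continuity is enough.

\item \emph{Existence of the state process.} Here \cite{T16} invokes the theory of time-inhomogeneous affine processes \cite{F05}, which is built on generalized Riccati equations. We extend the coefficients by taking positive parts and apply It\^o's formula once. This extension is a known device; see Filipovi\'c and Mayerhofer \cite{FM}, Schmidt, Tappe and Yu \cite{STY}, and recently \cite{GM}. Testing with a power of the negative part is folklore.
\end{itemize}
To our knowledge, the first two simplifications are new. Apart from basic functional analysis, semigroup theory and It\^o calculus, the only result we quote is Skorokhod's existence theorem for unconstrained equations in $\bbr^d$ with continuous coefficients.

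We proceed as follows. Section~\ref{sec-fol} deals with invariant foliations and state processes, and Section~\ref{sec-main} contains the theorem and its proof. In Section~\ref{sec-drift} we deduce the version \cite[Thm.~4.5]{T16} for drifts of the form $\alpha = S\sigma^2$. Appendix~\ref{app} records two classical existence results.

\section{Invariant foliations and state processes}\label{sec-fol}

In this section, we recall the setting of \cite{T16}, derive the tangential conditions and construct diffusions on the state space.

Throughout, $A$ generates a $C_0$-semigroup $(e^{tA})_{t \geq 0}$ on a real separable Hilbert space $H$, and its domain $\cald(A)$ carries the graph norm. The coefficients $\alpha : H \to H$ and $\sigma : H \to H^n$ are continuous, and hence so is $\beta := A + \alpha : \cald(A) \to H$.

For all stochastic equations, the stochastic basis and the Wiener process are part of the solution. A \emph{weak solution} of \eqref{SPDE} is a continuous adapted process $r$ such that, for each $\zeta \in \cald(A^*)$,
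\begin{align}\label{weak}
\la \zeta, r_t - h_0 \ra = \int_0^t \big( \la A^*\zeta, r_s \ra + \la \zeta, \alpha(r_s) \ra \big)\, ds + \sum_{k=1}^n \int_0^t \la \zeta, \sigma_k(r_s) \ra\, dW_s^k.
\end{align}

The state space is $K = \frc \oplus U$. The cone $\frc$ is generated by unit vectors $\lambda_1,\ldots,\lambda_m$, the subspace $U$ has an orthonormal basis $\lambda_{m+1},\ldots,\lambda_d$, and all these vectors together form a basis of the span $V$ of $K$. Writing $x^1,\ldots,x^d$ for the coordinates of $x \in V$, we have
\begin{align*}
K = \{ x \in V : x^1, \ldots, x^m \geq 0 \}.
\end{align*}
We equip $V$ with the inner product $\la x,y \ra_V = \sum_i x^i y^i$ and its norm $|\cdot|$. For $\tau \in V^n$, let $\tau^2 \in L(V)$ be the nonnegative symmetric operator with matrix $(\sum_k \tau_k^i \tau_k^j)_{i,j}$. Its trace is $|\tau|^2 := \sum_k |\tau_k|^2$. A mapping on $K$ is \emph{affine} if it is the restriction of an affine mapping on $V$.

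\begin{definition}
Consider mappings $b : K \to V$ and $\tau : K \to V^n$.
\begin{enumerate}
\item $b$ is \emph{inward pointing} if $b^i(x) \geq 0$ whenever $i \leq m$ and $x^i = 0$.
\item $\tau$ is \emph{parallel} if $\tau_k^i(x) = 0$ for all $k$ whenever $i \leq m$ and $x^i = 0$.
\item $\tau$ is \emph{square-affine} if $\tau^2 : K \to L(V)$ is affine.
\end{enumerate}
\end{definition}

In \cite{T16} the first two properties are tested against all $\eta \in \frc$ with $\la \eta,x \ra_V = 0$. This is equivalent, as those $\eta$ are the nonnegative combinations of the $\lambda_i$ with $i \leq m$ and $x^i = 0$.

Fix a closed subspace $G$ with $H = G \oplus V$, and denote the associated bounded projections by $\Pi_G$ and $\Pi_V$.

\begin{definition}
Let $\bbt$ be $\bbr_+$ or an interval $[0,\delta]$ with $\delta > 0$. A \emph{foliation} is a family of leaves $\calm_t = \psi(t) + K$, $t \in \bbt$, where $\psi \in C^1(\bbt;G)$. It is \emph{invariant} if, whenever $t_0 \in \bbt$ and $h_0 \in \calm_{t_0}$, equation \eqref{SPDE} has a weak solution on $\{t \geq 0 : t_0 + t \in \bbt\}$ such that, almost surely, $r_t \in \calm_{t_0+t}$ for all these $t$.
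\end{definition}

Below, $V^\perp$ is the orthogonal complement of $V$ in $H$.

\begin{lemma}\label{lem-graph}
Let $h,y \in H$ satisfy $\la A^*\zeta,h \ra = \la \zeta,y \ra$ for all $\zeta \in \cald(A^*) \cap V^\perp$. Then $h \in \cald(A)$ and $y - Ah \in V$.
\end{lemma}

\begin{proof}
The subspace $\Gamma := \operatorname{graph}(A) + (\{0\} \times V)$ of $H \times H$ is closed, being the sum of a closed and a finite dimensional subspace. By the definition of the adjoint,
\begin{align*}
\Gamma^\perp = \{ (-A^*\zeta,\zeta) : \zeta \in \cald(A^*) \cap V^\perp \}.
\end{align*}
So the hypothesis says that $(h,y) \in \Gamma^{\perp\perp} = \Gamma$.
\end{proof}

\begin{proposition}\label{prop-tang}
An invariant foliation satisfies
\begin{align*}
h \in \cald(A), \quad \beta(h) - \psi'(t) \in V, \quad \sigma(h) \in V^n \qquad \text{for all $t \in \bbt$ and $h \in \calm_t$.}
\end{align*}
\end{proposition}

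\begin{proof}
Fix $v \in K$ and $\zeta \in \cald(A^*) \cap V^\perp$. For $0 \leq t_0 < \sup\bbt$, let $r$ be a weak solution that starts at $h = \psi(t_0) + v$ and follows the leaves. Then $\la \zeta,r_t \ra = \la \zeta,\psi(t_0+t) \ra$, so \eqref{weak} becomes
\begin{align*}
\int_0^t \big( \la \zeta, \psi'(t_0+s) - \alpha(r_s) \ra - \la A^*\zeta,r_s \ra \big)\, ds = \sum_{k=1}^n \int_0^t \la \zeta,\sigma_k(r_s) \ra\, dW_s^k.
\end{align*}
A continuous local martingale of finite variation is constant. Thus both sides vanish, and so does the quadratic variation $\sum_k \int_0^t \la \zeta,\sigma_k(r_s) \ra^2\, ds$. The integrands are continuous, and at $s = 0$ we read off
\begin{align*}
\la A^*\zeta,h \ra = \la \zeta,\psi'(t_0) - \alpha(h) \ra \quad \text{and} \quad \la \zeta,\sigma_k(h) \ra = 0, \quad k = 1,\ldots,n.
\end{align*}
By continuity in $t_0$, these identities extend to the right endpoint of $\bbt$, if there is one. Now apply Lemma~\ref{lem-graph} to the pairs $(h,\psi'(t_0) - \alpha(h))$ and $(0,\sigma_k(h))$.
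\end{proof}

In particular, the following definition makes sense.

\begin{definition}\label{def-aa}
An invariant foliation is \emph{affine and admissible} if \eqref{c2} and \eqref{c3} hold for every $g \in \psi(\bbt)$.
\end{definition}

The next result will supply the state processes.

\begin{proposition}\label{prop-SDE}
Let $b : [0,T] \times K \to V$ and $\tau : [0,T] \times K \to V^n$ be continuous. For every $t$, let $b(t,\cdot)$ be affine and inward pointing, and let $\tau(t,\cdot)$ be square-affine and parallel. Then, for every $x_0 \in K$, the equation
\begin{align}\label{SDE}
dX_t = b(t,X_t)\,dt + \tau(t,X_t)\,dW_t, \qquad X_0 = x_0
\end{align}
has a $K$-valued solution on $[0,T]$.
\end{proposition}

\begin{proof}
Both $f = b$ and $f = |\tau|^2$ are affine in $x$, that is,
\begin{align*}
f(t,x) = f(t,0) + \sum_{i=1}^d x^i \big( f(t,\lambda_i) - f(t,0) \big).
\end{align*}
Hence $b$ and $\tau$ grow at most linearly in $x$, uniformly in $t$. Let $\pi : V \to K$ replace the first $m$ coordinates by their positive parts. This mapping is continuous and $|\pi(x)| \leq |x|$. So Skorokhod's theorem (Theorem~\ref{thm-Sk}) gives a $V$-valued solution of
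\begin{align*}
dX_t = b(t,\pi(X_t))\,dt + \tau(t,\pi(X_t))\,dW_t, \qquad X_0 = x_0.
\end{align*}
Fix $i \leq m$ and consider the nonincreasing $C^2$-function $F(y) = \max(-y,0)^3$. If $X_s^i \geq 0$, then $F'(X_s^i) = F''(X_s^i) = 0$. If $X_s^i < 0$, then $\pi(X_s)^i = 0$, so $b^i(s,\pi(X_s)) \geq 0$ and $\tau_k^i(s,\pi(X_s)) = 0$ for all $k$. It\^o's formula therefore reduces to
\begin{align*}
F(X_t^i) = \int_0^t F'(X_s^i)\, b^i(s,\pi(X_s))\, ds \leq 0.
\end{align*}
Thus, almost surely, $X_t^i \geq 0$ for all $t$ and all $i \leq m$. This means that $X = \pi(X)$, so $X$ is a $K$-valued solution of \eqref{SDE}.
\end{proof}

\section{Characterization of affine realizations with affine and admissible state processes}\label{sec-main}

In this section, we state and prove the theorem. We are given a nonempty set of initial points $\fri = \partial\fri + K$ such that the closed linear span $G$ of $\partial\fri$ satisfies $H = G \oplus V$. Foliations refer to this $G$.

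\begin{definition}
Equation \eqref{SPDE} has an \emph{affine realization generated by $K$ with initial points $\fri$ and with affine and admissible state processes} if every point of $\fri$ lies in the leaf $\calm_0$ of some invariant, affine and admissible foliation.
\end{definition}

\begin{assumption}\label{ass-open}
The set $\partial\fri \cap \cald(A)$ is open in $G \cap \cald(A)$ for the graph norm.
\end{assumption}

\begin{assumption}\label{ass-Lip}
The drift $\alpha$ maps $\cald(A)$ into itself and is Lipschitz continuous there for the graph norm.
\end{assumption}

These are the hypotheses of \cite[Thm.~3.6]{T16}, except that we do not ask $\alpha$ to be Lipschitz continuous on $H$ as well.

\begin{theorem}\label{thm-main}
Under Assumptions~\ref{ass-open} and \ref{ass-Lip}, the next two assertions are equivalent:
\begin{enumerate}
\item[(i)] Equation \eqref{SPDE} has an affine realization generated by $K$ with initial points $\fri$ and with affine and admissible state processes.
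\item[(ii)] Condition \eqref{c0} holds, and \eqref{c1}--\eqref{c3} hold for every $g \in \partial\fri$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $g \in \partial\fri \subset \fri$, and take an invariant, affine and admissible foliation with $g \in \calm_0$. Since $G \cap V = \{0\}$, we have $\psi(0) = g$. Proposition~\ref{prop-tang} at $t = 0$ gives $g + K \subset \cald(A)$, $\sigma(g+K) \subset V^n$ and \eqref{c1}, while \eqref{c2} and \eqref{c3} hold by Definition~\ref{def-aa}. As $g$ is arbitrary and $\sigma$ is continuous, \eqref{c0} follows.

\smallskip
\noindent (ii) $\Rightarrow$ (i): Given $g \in \partial\fri$, we construct a suitable foliation with $\calm_0 = g + K$. From $g + K \subset \cald(A)$ we get $V \subset \cald(A)$. Since $V$ is finite dimensional, $\Pi_V$ and $\Pi_G = \operatorname{Id} - \Pi_V$ are therefore bounded operators on $\cald(A)$.

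Choose $v_*$ in the interior of $K$ relative to $V$, say $v_* = \lambda_1 + \cdots + \lambda_d$. The contraction principle (Lemma~\ref{lem-Picard}) gives $\delta > 0$ and $\phi \in C([0,\delta];\cald(A)) \cap C^1([0,\delta];H)$ with
\begin{align*}
\phi' = \beta(\phi), \qquad \phi(0) = g + v_*.
\end{align*}
Put $\psi := \Pi_G \phi$ and $\calm_t := \psi(t) + K$, so that $\calm_0 = g + K$. By continuity, Assumption~\ref{ass-open} and the choice of $v_*$, we may decrease $\delta$ so that $\psi(t) \in \partial\fri$ and $\Pi_V \phi(t) \in K$ on $[0,\delta]$. Then $\phi(t) \in \calm_t \subset \fri$. Condition \eqref{c1} says that $\Pi_G \beta$ is constant on each leaf, whence
\begin{align}\label{leaf}
\Pi_G \beta(h) = \Pi_G \beta(\phi(t)) = \psi'(t) \quad \text{for all } h \in \calm_t.
\end{align}

Now let $t_0 \in [0,\delta]$ and $h_0 = \psi(t_0) + x_0$ with $x_0 \in K$. On $[0,\delta - t_0] \times K$ define
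\begin{align*}
b(t,x) := \Pi_V \beta(\psi(t_0+t) + x), \qquad \tau(t,x) := \sigma(\psi(t_0+t) + x).
\end{align*}
These mappings are continuous, because $\psi$ is continuous in $\cald(A)$. By \eqref{c0}, \eqref{c2} and \eqref{c3}, Proposition~\ref{prop-SDE} provides a $K$-valued solution $X$ of \eqref{SDE}. The process $r_t := \psi(t_0+t) + X_t$ starts at $h_0$, is continuous in $\cald(A)$ and satisfies $r_t \in \calm_{t_0+t}$. By \eqref{leaf},
\begin{align*}
dr_t = \big( \Pi_G \beta(r_t) + \Pi_V \beta(r_t) \big)\, dt + \sigma(r_t)\, dW_t = \beta(r_t)\, dt + \sigma(r_t)\, dW_t.
\end{align*}
Pairing with $\zeta \in \cald(A^*)$ gives \eqref{weak}, so the foliation is invariant. It is affine and admissible because $\psi$ takes its values in $\partial\fri$.
\end{proof}

\begin{remark}
The proof shows where the hypotheses are used.
\begin{itemize}
\item The curve $\psi$ is constructed from $\fri \subset \cald(A)$, condition \eqref{c1} and the two assumptions. Conditions \eqref{c2} and \eqref{c3} play no part in this.
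\item In the proof of invariance, the affine structure serves only to bound the growth of the coefficients, and admissibility enters only through It\^o's formula for $F(X^i)$.
\end{itemize}
\end{remark}

\section{SPDEs whose drift is linear in the squared volatility}\label{sec-drift}

In this section, we derive \cite[Thm.~4.5]{T16}, the form of the theorem that is applied there to interest rate models. We keep the setting of Section~\ref{sec-main}.

\begin{assumption}\label{ass-S}
The volatility takes its values in $V^n$, its square $\sigma^2 : H \to L(V)$ is Lipschitz continuous, and $\alpha = S\sigma^2$ for a linear mapping $S : L(V) \to \cald(A)$.
\end{assumption}

Write $\sigma_g^2(v) := \sigma^2(g+v) - \sigma^2(g)$, and let $\partial\frc := \bigcup_{j \leq m} \bbr_+ \lambda_j$ be the union of the edges of $\frc$.

\begin{theorem}
Under Assumptions~\ref{ass-open} and \ref{ass-S}, assertion {\rm (i)} of Theorem~\ref{thm-main} holds if and only if $\fri \subset \cald(A)$ and every $g \in \partial\fri$ satisfies \eqref{c3} and
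\begin{align}\label{c4}
\Pi_V \beta(g) \in K, \qquad Ac + S\sigma_g^2(c) \in K + \bbr c \ \text{ for } c \in \partial\frc, \qquad A(U) \subset U.
\end{align}
\end{theorem}

\begin{proof}
The mapping $S$ is bounded for the graph norm, since its domain has finite dimension. Thus Assumption~\ref{ass-Lip} holds. By Theorem~\ref{thm-main}, it suffices to show that \eqref{c1} and \eqref{c2} together are equivalent to \eqref{c4} when $\fri \subset \cald(A)$ and $g \in \partial\fri$ satisfies \eqref{c3}.

In this case $\sigma_g^2|_K$ has a linear extension $R$ to $V$. For $u \in U$, the symmetric operator $\sigma^2(g) + sRu$ is nonnegative for all real $s$, so $Ru = 0$. Hence the linear mapping $B := A + SR : V \to H$ agrees with $A$ on $U$, and
\begin{align*}
\beta(g+v) = \beta(g) + Bv, \quad v \in K.
\end{align*}
Condition \eqref{c1} means $B(V) \subset V$. This inclusion also follows from \eqref{c4}, so we may assume it. Then \eqref{c2} says that, for each $i \leq m$, the affine function $v \mapsto (\Pi_V \beta(g) + Bv)^i$ is nonnegative on the cone $\{ v \in K : v^i = 0 \}$. That cone is generated by $U$ and the $\lambda_j$ with $j \leq m$, $j \neq i$. So nonnegativity amounts to
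\begin{align*}
(\Pi_V \beta(g))^i \geq 0, \qquad (B\lambda_j)^i \geq 0 \ \text{ for these } j, \qquad (Bu)^i = 0 \ \text{ for } u \in U.
\end{align*}
Taken over all $i \leq m$, these are the three conditions in \eqref{c4}.
\end{proof}

\appendix

\section{Two classical existence results}\label{app}

This appendix contains the two textbook facts used above. The first is Skorokhod's theorem.

\begin{theorem}\label{thm-Sk}
Let $b : [0,T] \times \bbr^d \to \bbr^d$ and $\tau : [0,T] \times \bbr^d \to \bbr^{d \times n}$ be continuous, with $|b(t,x)| + |\tau(t,x)| \leq N(1 + |x|)$ for some constant $N$. For every $x_0 \in \bbr^d$ there is a stochastic basis, satisfying the usual conditions, with an $n$-dimensional Wiener process $W$ and a continuous adapted process $X$ for which \eqref{SDE} holds on $[0,T]$.
\end{theorem}

This is \cite[Ch.~IV, Thms.~2.3 and 2.4]{IW}, applied to the pair $(t,X_t)$ after extending the coefficients constantly in time outside $[0,T]$. See \cite{OS} for an elementary treatment.

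The second fact is a form of \cite[Thm.~6.1.7]{Pazy}, whose proof we include.

\begin{lemma}\label{lem-Picard}
Under Assumption~\ref{ass-Lip}, for every $h \in \cald(A)$ there are $\delta > 0$ and $\phi \in C([0,\delta];\cald(A)) \cap C^1([0,\delta];H)$ with $\phi' = \beta(\phi)$ and $\phi(0) = h$.
\end{lemma}

\begin{proof}
The semigroup restricts to a $C_0$-semigroup on the Banach space $\cald(A)$. For small $\delta$, the right-hand side of
\begin{align*}
\phi(t) = e^{tA} h + \int_0^t e^{(t-s)A} \alpha(\phi(s))\, ds
\end{align*}
therefore defines a contraction on $C([0,\delta];\cald(A))$. Let $\phi$ be its fixed point. As an $H$-valued function, the integrand has the $t$-derivative $e^{(t-s)A} A\alpha(\phi(s))$, which is jointly continuous for $s \leq t$. Leibniz's rule gives $\phi' = A\phi + \alpha(\phi)$, and this function is continuous in $H$.
\end{proof}

\begin{thebibliography}{99}

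\bibitem{ABI} E.~Abi Jaber, B.~Bouchard and C.~Illand, \emph{Stochastic invariance of closed sets with non-Lipschitz coefficients}, Stochastic Process. Appl. \textbf{129} (2019). arXiv:1607.08717.

\bibitem{AT} E.~Abi Jaber and S.~Tappe, \emph{Stochastic invariance in infinite dimension beyond Lipschitz coefficients}, preprint (2026). arXiv:2602.18902.

\bibitem{BS} T.~Bj\"ork and L.~Svensson, \emph{On the existence of finite-dimensional realizations for nonlinear forward rate models}, Math. Finance \textbf{11} (2001), 205--243.

\bibitem{F00} D.~Filipovi\'c, \emph{Invariant manifolds for weak solutions to stochastic equations}, Probab. Theory Related Fields \textbf{118} (2000), 323--341.

\bibitem{F05} D.~Filipovi\'c, \emph{Time-inhomogeneous affine processes}, Stochastic Process. Appl. \textbf{115} (2005), 639--659.

\bibitem{FM} D.~Filipovi\'c and E.~Mayerhofer, \emph{Affine diffusion processes: theory and applications}, Radon Ser. Comput. Appl. Math. \textbf{8} (2009), 125--164. arXiv:0901.4003.

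\bibitem{FT} D.~Filipovi\'c and J.~Teichmann, \emph{Existence of invariant manifolds for stochastic equations in infinite dimension}, J. Funct. Anal. \textbf{197} (2003), 398--432.

\bibitem{GM} P.~Guasoni and E.~Mayerhofer, \emph{Stochastic differential equations on the simplex}, preprint (2026). arXiv:2611.27309.

\bibitem{IW} N.~Ikeda and S.~Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, Amsterdam, 1989.

\bibitem{OS} M.~Ondrej\'at and J.~Seidler, \emph{A note on weak solutions to stochastic differential equations}, Kybernetika \textbf{54} (2018), 888--907.

\bibitem{Pazy} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{STY} T.~Schmidt, S.~Tappe and W.~Yu, \emph{Infinite dimensional affine processes}, Stochastic Process. Appl. \textbf{130} (2020). arXiv:1907.10337.

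\bibitem{T10} S.~Tappe, \emph{An alternative approach on the existence of affine realizations for HJM term structure models}, Proc. R. Soc. A \textbf{466} (2010), 3033--3060. arXiv:1907.03256.

\bibitem{T15} S.~Tappe, \emph{Existence of affine realizations for stochastic partial differential equations driven by L\'evy processes}, Proc. R. Soc. A \textbf{471} (2015). arXiv:1907.00335.

\bibitem{T16} S.~Tappe, \emph{Affine realizations with affine state processes for stochastic partial differential equations}, Stochastic Process. Appl. \textbf{126} (2016), 2062--2091. Numbering as in arXiv:1907.00336.

\end{thebibliography}

\end{document}
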